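\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\heading}[1]{\begin{center}\Large #1\end{center}}

\begin{document}
\title{A finite demonstration of Euler's recurrence\\ for the sums of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\heading{Summary}

{\small Euler's recurrence for the sum of divisors is proved here by
regrouping the divisors that occur in it. The argument consists of one linear
substitution and one pairing of factorizations. It needs no power series,
infinite product, derivative, partition or induction, and it assumes no earlier
theorem. The pentagonal number theorem comes out as a consequence.}

\bigskip

Let $\sigma(n)$ be the sum of the positive divisors of $n$. Euler
proved\footnote{L. Euler, {\em Demonstratio theorematis circa ordinem in summis
divisorum observatum}, Novi Comment. Acad. Sci. Petrop. \textbf{5} (1760),
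75--83, Proposition 4; translated by J. Bell, arXiv:math/0507201. For the
history see J. Bell, {\em Euler and the pentagonal number theorem},
arXiv:math/0510054.} that
\[
\sigma(n)=\sigma(n-1)+\sigma(n-2)-\sigma(n-5)-\sigma(n-7)+\sigma(n-12)+\cdots,
\]
where terms with negative argument are dropped and a term with argument zero is
read as $n$. His proof has two stages. The first is the pentagonal number
theorem, which expands the product $(1-x)(1-x^2)(1-x^3)\cdots$. The second takes
the logarithmic derivative of that expansion and compares coefficients. He
remarked himself that this is not the most natural way to reach the result.

It is nevertheless still the usual way.\footnote{See for instance D. Grinberg,
{\em An introduction to algebraic combinatorics}, arXiv:2506.00738,
Theorem 4.3.4.} The simplest proofs known to me keep the second stage and
replace the first, either by Franklin's involution on partitions into distinct
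parts, or by Shanks's polynomial identity, which is proved by induction and
followed by a passage to the limit.\footnote{F. Franklin, C. R. Acad. Sci. Paris
\textbf{92} (1881), 448--450; D. Shanks, {\em A short proof of an identity of
Euler}, Proc. Amer. Math. Soc. \textbf{2} (1951), 747--749. For other proofs of
the first stage see I. Pak, {\em Partition bijections, a survey}, Ramanujan J.
\textbf{12} (2006), 5--75, and S. Chern, {\em A probabilistic proof of Euler's
pentagonal number theorem}, S\'em. Lothar. Combin. \textbf{92} (2025), B92c.}
The closest relative of the present proof is the arithmetical method of
Liouville. There one first establishes a general identity for arbitrary
functions subject to parity conditions, and then extracts particular formulas by
choosing the functions suitably. Uspensky and Heaslet treat Euler's recurrence
by this method,\footnote{J. V. Uspensky and M. A. Heaslet, {\em Elementary
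Number Theory}, McGraw-Hill, 1939, Chapter XIII. I cite this chapter from memory
and have not compared it line by line with the present argument. For the method
see also K. S. Williams, {\em Number Theory in the Spirit of Liouville},
Cambridge University Press, 2011.} so the idea of a finite proof by linear
substitutions is not mine.

The simplification offered here is that neither of Euler's two stages is needed,
and no general identity has to be put in their place. We set aside the divisors
that are multiples of $3$ and sort the others into classes. Each class then sums
to zero, or cancels divisors that were set aside, or is an arithmetic
progression which supplies the exceptional term $n$. Two classical results
lie behind these steps, though neither is used. The sorting imitates the
collection of powers of the second variable in the logarithmic derivative of
Jacobi's triple product. The exchange of the even and the odd factor of a number
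$2r$ is familiar from Sylvester's theorem on sums of consecutive
integers.\footnote{J. J. Sylvester, {\em A constructive theory of partitions,
arranged in three acts, an interact and an exodion}, Amer. J. Math. \textbf{5}
(1882), 251--330.}

Proposition 1 sums a single class, Proposition 2 does the sorting, and
Proposition 3 is the recurrence. Throughout, $\sigma(t)=0$ when $t$ is not a
positive integer, and
\[
p_k=\frac{k(3k-1)}{2}\qquad(k\in\mathbb Z).
\]
Variables of summation are integers of either sign unless restricted. The
bracket $[P]$ is $1$ when the statement $P$ is true and $0$ when it is false.

\heading{Proposition 1}

{\em Let $m$ and $r$ be integers. For each pair of integers $a,c$ put
\begin{equation}\label{d}
d=\frac{6m-1+3(c-a)}{2},
\end{equation}
and let $S(m,r)$ be the sum of $(-1)^a|d|$ over the pairs for which
\[
ac=2r,\qquad c-a\ \text{is odd},\qquad ad>0 .
\]
Then $S(m,r)=-3\sigma(r)$ for $r\ne0$, and $S(m,0)=-p_m$.}

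\heading{Demonstration}

Suppose first that $r\neq0$. The number $[a\text{ even}]-[c\text{ even}]$ equals
$(-1)^a$ when $c-a$ is odd and vanishes otherwise. We may therefore write it in
place of $(-1)^a$ and drop the parity condition, allowing $d$ to be half an
integer. The pairs with $a$ even are $(2u,v)$, and those with $c$ even are
$(-v,-2u)$, where $uv=r$. Both have $c-a=v-2u$, and hence the same $d$. Thus
\[
S(m,r)=\sum_{uv=r}|d|\,\bigl([ud>0]-[vd<0]\bigr),
\qquad d=\frac{6m-1+3(v-2u)}{2}.
\]
If $r<0$, then $u$ and $v$ have opposite signs, so the two brackets agree and
the sum is $0=-3\sigma(r)$. If $r>0$, the summand is $d$ when $u,v>0$ and $-d$
when $u,v<0$. Taking $(u,v)$ together with $(-u,-v)$ gives
\[
S(m,r)=\sum_{\substack{uv=r\\u,v>0}}3(v-2u)=3\sigma(r)-6\sigma(r)=-3\sigma(r).
\]

Now let $r=0$. Since $a\ne0$, we have $c=0$ and $a$ odd. As $a$ runs through the
odd integers, $d=3m-(3a+1)/2$ runs once through the integers congruent to $1$
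modulo $3$, and $a$ has the sign of $3m-d$. So $ad>0$ says that $d$ lies between
$0$ and $3m$. Hence $-S(m,0)$ is
\[
1+4+\cdots+(3m-2)\quad\text{if }m\ge0,\qquad
2+5+\cdots+(3|m|-1)\quad\text{if }m<0 .
\]
Each progression has $|m|$ terms and sum $p_m$.

\heading{Proposition 2}

{\em For every positive integer $n$,
\begin{equation}\label{sort}
\sum_k(-1)^k\Bigl(\sigma(n-p_k)-3\sigma\Bigl(\frac{n-p_k}{3}\Bigr)\Bigr)
=\sum_{\substack{m,\,r\\ p_m+3r=n}}(-1)^mS(m,r).
\end{equation}}

\heading{Demonstration}

The positive divisors of a positive integer $t$ that are multiples of $3$ add up
to $3\sigma(t/3)$. Each of the others is $|d|$ for exactly one divisor
$d\equiv1\pmod 3$ of $t$, positive or negative. The left side of \eqref{sort} is
therefore the sum of $(-1)^k|d|$ over the finitely many integer triples
$(k,a,d)$ with
\[
p_k+ad=n,\qquad d\equiv1\pmod3,\qquad ad>0 .
\]
We sort these triples by the value of $m=k+a$. For given $m$ and $a$, formula
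\eqref{d} yields each integer $d\equiv1\pmod 3$ exactly once as $c-a$ runs
through the odd integers, so we may use $c$ as a variable in place of $d$. Then
\[
p_k=p_m-\frac{a(6m-1-3a)}2,\qquad ad=\frac{a(6m-1-3a)}2+\frac{3ac}2 .
\]
Since $c-a$ is odd, $ac=2r$ for an integer $r$, and the equation $p_k+ad=n$
becomes $p_m+3r=n$. Finally $(-1)^k=(-1)^m(-1)^a$, so the triples with given $m$
and $r$ contribute $(-1)^mS(m,r)$.

\heading{Proposition 3,\\ or,\\ the Principal Theorem}

{\em For every positive integer $n$,
\begin{equation}\label{main}
\sum_k(-1)^k\sigma(n-p_k)=
\begin{cases}
(-1)^{m-1}\,n&\text{if $n=p_m$ for some integer $m$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}}

Three remarks will explain the statement and its proof.

1. For $k=0,1,-1,2,-2,3,-3,\ldots$ the numbers $p_k$ are
$0,1,2,5,7,12,15,\ldots$. They are distinct, because
$2(p_k-p_l)=(k-l)(3k+3l-1)$. So at most one $m$ has $p_m=n$.

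2. If the terms with $k\ne0$ are moved to the right, \eqref{main} becomes
Euler's recurrence. The quantity $(-1)^{m-1}n$ is his term with argument zero.

3. For $n=7$ the left side of \eqref{main} is
$\sigma(7)-\sigma(6)-\sigma(5)+\sigma(2)$. The divisors that are multiples of
$3$ contribute $-3-6$, and the others are sorted as follows.
\[
\begin{array}{c|rr|rr|rr|rr}
m&\multicolumn{2}{c|}{7}&\multicolumn{2}{c|}{4}&\multicolumn{2}{c|}{1}&\multicolumn{2}{c}{-2}\\
\hline
k&0&1&-1&2&0&2&1&-1\\
a&7&6&5&2&1&-1&-3&-1\\
d&1&1&1&1&7&-2&-2&-5\\
\hline
(-1)^k|d|&+1&-1&-1&+1&+7&+2&-2&-5
\end{array}
\]
The first two classes vanish, the third cancels $-3-6$, and the last leaves
$-7$.

\heading{Demonstration}

By Proposition 1, the right side of \eqref{sort} equals
\[
-3\sum_m(-1)^m\sigma\Bigl(\frac{n-p_m}3\Bigr)-\sum_{m:\;p_m=n}(-1)^m\,n .
\]
The first of these two terms also occurs on the left side of \eqref{sort}.
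Cancelling it leaves \eqref{main}, and the theorem is proved.

\medskip

Euler's order of deduction can now be reversed. Take the formal series
$s=\sum_k(-1)^kx^{p_k}$ and $z=\sum_{n\ge1}\sigma(n)x^n$. Then \eqref{main} says
that $xs'=-zs$, an equation which determines every coefficient of $s$ from the
constant term $1$. The product $\prod_{j\ge1}(1-x^j)$ has the same constant
term, and it satisfies the same equation because $z=\sum_{j\ge1}jx^j/(1-x^j)$.
Hence
\[
(1-x)(1-x^2)(1-x^3)\cdots=1-x-x^2+x^5+x^7-x^{12}-x^{15}+\cdots,
\]
and so the pentagonal number theorem also follows from this sorting of divisors.

\end{document}
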